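\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{df}[thm]{Definition}

\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\cd}{cd}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}
\title[Fundamental groups of affine curves over non-closed fields]{The commutator subgroup of the fundamental group of an affine curve over a non-closed field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kumar proved that the fundamental group of a smooth affine curve over an algebraically closed field of characteristic $p>0$ has a free commutator subgroup. We prove the same for the arithmetic fundamental group over a finite field. We also determine the large fields over which it holds for all curves: they are those whose absolute Galois group has a pro-$p$ commutator subgroup. Over an arbitrary field of characteristic $p$, the geometric part of the commutator subgroup is free.
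\end{abstract}
\maketitle

\section{Introduction}

Let $k$ be a field of characteristic $p>0$ with absolute Galois group $G_k$, and let $C$ be a smooth, geometrically connected affine curve over $k$. Put $m=\max(\card(k),\aleph_0)$ and $\Delta=\pi_1(C\otimes\bar k)$. A superscript $c$ denotes the closed commutator subgroup. The surjection $\pi_1(C)\to G_k$ gives an exact sequence
\begin{equation}\label{seq}
1\to \pi_1^c(C)\cap\Delta\to\pi_1^c(C)\to G_k^c\to 1 .
\end{equation}

For algebraically closed $k$, Kumar showed that $\pi_1^c(C)$ is a free profinite group of rank $m$, first for countable $k$ \cite{Ku1} and then in general \cite[Theorem 1.1]{Ku2}. For countable algebraically closed $k$, Bary-Soroker and Kumar \cite{BK} found many more free subgroups by means of a diamond theorem. These results concern subgroups of $\Delta$ on which every Artin--Schreier character of $\Delta$ vanishes (see Remark \ref{Pg}). They do not cover the left-hand group of \eqref{seq} over a general field, because a character which vanishes on that group must be $G_k$-invariant.

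We study for which base fields Kumar's theorem holds. Recall from \cite{Po2} that $k$ is \emph{large} (or ample) if every smooth $k$-curve with a rational point has infinitely many. Separably closed fields, PAC fields and fields with a nontrivial henselian valuation are large. A \emph{point at infinity} of $C$ is a point of its regular completion which is not in $C$.

\begin{thm}\label{main}
Let $k$ be any field of characteristic $p$, and let $C$ and $m$ be as above.
\begin{enumerate}
\item The group $\pi_1^c(C)\cap\Delta$ is free of rank $m$. In particular $\pi_1^c(C)$ is free of rank $m$ if $k$ is finite, or more generally if $G_k$ is abelian.
\item If $k$ is large and $G_k^c$ is a pro-$p$ group, then $\pi_1^c(C)$ is free of rank $m$.
\item If $C$ has a $k$-rational point at infinity, then $\pi_1^c(C)$ is projective if and only if $G_k^c$ is a pro-$p$ group.
\end{enumerate}
\end{thm}

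Free profinite groups are projective, so we obtain an exact criterion.

\begin{cor}\label{iff}
Let $k$ be finite or large, and let $C$ have a rational point at infinity. Then $\pi_1^c(C)$ is free if and only if $G_k^c$ is a pro-$p$ group.
\end{cor}

For example, $\pi_1^c(C)$ is free for every $C$ over $\FF_q$ or $\bar\FF_q((s))$, and for no $C$ over $\FF_q((s))$ (Remark \ref{nopoint}).

We have not been able to remove the hypothesis on $k$ from Corollary \ref{iff} entirely. Theorem \ref{main} leaves undecided the infinite fields which are not large and for which $G_k^c$ is a nontrivial pro-$p$ group. We know of no such field. Its existence would give a negative answer to a question of Bary-Soroker and Fehm \cite[\S4.1]{BF}, who ask whether every infinite field with prosolvable absolute Galois group is large.

The finite field case is a version of Shafarevich's conjecture with restricted ramification. When $\Sigma$ consists of all places, the next statement is due to Harbater \cite{Ha}.

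\begin{cor}
Let $K$ be a global function field and $\Sigma$ a nonempty set of places of $K$. Let $K_\Sigma$ be the maximal separable extension of $K$ unramified outside $\Sigma$, and $K_\Sigma^{ab}$ its maximal abelian subextension. Then $\Gal(K_\Sigma/K_\Sigma^{ab})$ is free of rank $\aleph_0$.
\end{cor}

\begin{proof}
For finite $\Sigma$ this is Theorem \ref{main}(1). In general the group is the inverse limit, with surjective transition maps, of the groups attached to the finite nonempty subsets of $\Sigma$. Every finite embedding problem for it comes from one of these groups, so Theorem \ref{criterion} below applies.
\end{proof}

The main task is to solve embedding problems using only Artin--Schreier covers defined over $k$, and to make the solutions rational over the maximal abelian extension of $k$. Following Kumar \cite{Ku1,Ku2}, we let a cover $z^p-z=(h/t)^r$ degenerate at $t=0$. On the degenerate fibre we glue cyclic covers along free Galois orbits, and we then specialize $t$. This is the pattern of the patching method of Harbater and Pop, and the use of largeness for the specialization is Pop's \cite{Po2}. Over a finite field there are too few values of $t$. There we use good reduction at $t=1$, together with the following result. A finite group is \emph{quasi-$p$} if it is generated by its Sylow $p$-subgroups.

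\begin{thm}[Pop {\cite[Theorem B]{Po1}}]\label{pop}
Let $U$ be a smooth connected affine curve over an algebraically closed field of characteristic $p$. Every finite embedding problem for $\pi_1(U)$ with quasi-$p$ kernel has a proper solution.
\end{thm}

Section \ref{groups} contains the group theory. Section \ref{solutions} solves the embedding problems and proves parts (1) and (2) of Theorem \ref{main}. Part (3) is proved in Section \ref{converse}.

\section{Profinite groups}\label{groups}

Subgroups are closed and homomorphisms are continuous. A \emph{finite embedding problem} for a profinite group $\Pi$ is a pair of surjections $\phi\colon\Pi\to G$ and $\alpha\colon\Gamma\to G$ with $\Gamma$ finite. Its \emph{kernel} is $H=\ker\alpha$. A \emph{weak solution} is a homomorphism $\psi\colon\Pi\to\Gamma$ with $\alpha\psi=\phi$; it is \emph{proper} if it is surjective. The group $\Pi$ is projective if all these problems have weak solutions, or equivalently if $\cd\Pi\le1$ \cite[I, \S5.9]{Se1}.

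We call the problem \emph{minimal} if $H$ is a minimal normal subgroup of $\Gamma$. Then $H$ is elementary abelian or a direct power of a nonabelian simple group.

\begin{thm}\label{criterion}
Let $m$ be an infinite cardinal and $\Pi$ a profinite group with at most $m$ open subgroups. Suppose that every minimal embedding problem for $\Pi$ has $m$ proper solutions, or that $m=\aleph_0$ and each has at least one. Then $\Pi$ is free of rank $m$.
\end{thm}

\begin{proof}
By induction along a chief series, every finite embedding problem with nontrivial kernel has exactly $m$ proper solutions, respectively at least one. These are the freeness criteria of Chatzidakis and of Iwasawa \cite[Theorem 25.1.7 and \S24.8]{FJ}.
\end{proof}

\begin{lm}\label{abelian}
In a minimal embedding problem with abelian kernel $H$, a weak solution is proper if its image meets $H$ nontrivially. Only finitely many weak solutions are not proper.
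\end{lm}

\begin{proof}
The group $\psi(\Pi)\cap H$ is normal in $H\psi(\Pi)=\Gamma$, so it is $H$ or $1$. In the first case $\psi$ is proper. In the second it factors through $\phi$.
\end{proof}

The next lemma controls the restriction of solutions to a commutator subgroup. By the \emph{class} of a homomorphism to $H$ we mean its $H$-conjugacy class.

\begin{lm}\label{restriction}
Let $H$ be an elementary abelian $\ell$-group with $\ell\ne p$, or a direct power of a nonabelian finite simple group. Let $D_1$ be an open normal subgroup of index $p$ in a profinite group $D$. Let $c\colon D_1\to H$ be a surjection whose class is not fixed under conjugation by $D$. Then the stabilizer in $D$ of the class of $c|_{D^c}$ is $D_1$. Moreover $c(D^c)\ne1$, and $c(D^c)=H$ if $H$ is nonabelian.
\end{lm}

\begin{proof}
The stabilizer contains $D_1$. Suppose it contains some $\gamma\notin D_1$, and put $c^\gamma(x)=c(\gamma x\gamma^{-1})$. We show that $c^\gamma$ is conjugate to $c$, which contradicts the hypothesis.

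If $H$ is nonabelian it is perfect, so $c(D^c)\supset c(D_1^c)=H$. Some conjugate $c'$ of $c^\gamma$ agrees with $c$ on $D^c$. For $x\in D_1$, the elements $c(x)$ and $c'(x)$ then induce the same automorphism of $c(D^c)=H$. As $H$ has trivial centre, $c'=c$.

If $H$ is abelian, then $c^\gamma-c$ vanishes on $\gamma x\gamma^{-1}x^{-1}$ for all $x\in D_1$. This says that $(\gamma-1)^2c=0$. Also $(\gamma^p-1)c=0$. Since $T^p-1$ is separable over $\FF_\ell$, we get $(\gamma-1)c=0$.

Finally $c|_{D^c}$ is nontrivial, because its class is not fixed by $D$.
\end{proof}

The last lemma is used only in Section \ref{converse}. Its treatment of eigenvalues is borrowed from Grothendieck's proof of the local monodromy theorem.

\begin{lm}\label{eigen}
Let $F$ be a finite field of characteristic $\ell$ and $\Lambda=F[[t_1,\dots,t_d]]$, where $d\ge0$. Let $\cG$ be a profinite group with $\cd_\ell\cG^c\le1$. Suppose $\cG$ acts continuously and linearly on each member $M$ of a family of nonzero free $\Lambda$-modules of finite rank, and that
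\begin{enumerate}
\item the ranks have greatest common divisor $1$;
\item $H_1(Q,M)=0$ for every $M$ and every subgroup $Q$ of $\cG^c$.
\end{enumerate}
Then $\ell$ does not divide the order of $\cG^c$.
\end{lm}

\begin{proof}
Let $Q$ be a Sylow $\ell$-subgroup of $\cG^c$. It is a free pro-$\ell$ group. Suppose $Q\neq 1$. If $Q_1\subset Q$ is free on $\sigma_1,\dots,\sigma_j$, then $H_1(Q_1,M)$ is the kernel of
\[
M^j\to M,\qquad (v_i)\mapsto\textstyle\sum(\sigma_i-1)v_i .
\]
Comparing ranks, (2) forces $j\le1$. Hence $Q\cong\ZZ_\ell$. The case $j=1$ shows that no element $\sigma\ne1$ of $Q$ has the eigenvalue $1$ on any $M$.

Fix $M$ and $\sigma\ne 1$ in $Q$. The eigenvalues $\lambda_i$ of $\sigma$ generate a domain $\Lambda'$ which is finite over $\Lambda$, hence complete local with finite residue field. Since $\sigma$ is unipotent modulo the maximal ideal, the $\lambda_i$ lie in the group of $1$-units of $\Lambda'$. This group is a $\ZZ_\ell$-module, and it is torsion free because $\Lambda'$ is a domain of characteristic $\ell$. By continuity, the eigenvalues of $\sigma^e$ are the $\lambda_i^e$ for every $e\in\ZZ_\ell$.

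Let $\tau\in\cG$ normalize $Q$, acting on it by $e\in\ZZ_\ell^\times$. Then $\lambda\mapsto\lambda^e$ permutes the $\lambda_i$ and preserves multiplicities. An equality $\lambda_i^{e^j}=\lambda_i$ forces $e^j=1$. So $e$ has finite order, and this order divides the rank of $M$. By (1), $e=1$. Thus the normalizer of $Q$ in $\cG$ centralizes $Q$.

Let $\tilde Q\supset Q$ be a Sylow $\ell$-subgroup of $\cG$. Then $Q=\tilde Q\cap\cG^c$, so $Q$ is central in $N_{\cG}(\tilde Q)$. For $\tau_1,\tau_2\in\tilde Q$, the element $\sigma=[\tau_1,\tau_2]$ lies in $Q$. Its generalized eigenspaces are stable under $\tau_1$ and $\tau_2$, so it has determinant $1$ on each. Its eigenvalues are therefore roots of unity, hence equal to $1$. So $\sigma=1$, and $\tilde Q$ is abelian.

For a finite group $\Gamma$ with an abelian Sylow subgroup $P$, the transfer gives $\Gamma^c\cap P\cap Z(N_\Gamma(P))=1$ \cite[Theorem 5.18]{Is}. Apply this to a finite quotient $\Gamma$ of $\cG$ and the image $P$ of $\tilde Q$. By the Frattini argument $N_{\cG}(\tilde Q)$ maps onto $N_\Gamma(P)$, so $Q$ has trivial image in $\Gamma$. Hence $Q=1$, a contradiction.
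\end{proof}

\section{Solving the embedding problems}\label{solutions}

Passing to the perfect closure of $k$ does not change $\pi_1(C)$, $G_k$ or $m$. It preserves largeness \cite{Po2} and the existence of a rational point at infinity. \emph{From now on $k$ is perfect.}

Let $X$ be the smooth completion of $C$. Put $\pi=\pi_1(C)$, and $\pi_\kappa=\pi_1(C\otimes\kappa)\subset\pi$ for a field $k\subset\kappa\subset\bar k$. Let $P(C)$ be the intersection of the kernels of all homomorphisms $\pi\to\ZZ/p\ZZ$.

\begin{df}
The \emph{field of constants} $\kappa$ of a subgroup $\Pi\subset\pi$ is the fixed field of its image in $G_k$. We call $\Pi$ \emph{admissible} if $\pi_\kappa^c\subset\Pi\subset P(C)$.
\end{df}

\begin{thm}\label{free}
Let $\Pi$ be admissible with field of constants $\kappa$. Suppose that $\kappa=\bar k$, or that $k$ is large and $G_\kappa$ is a pro-$p$ group. Then $\Pi$ is free of rank $m$.
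\end{thm}

\begin{rmk}\label{Pg}
For $k=\bar k$, the papers \cite{Ku2,BK} work with the intersection $P_g(C)$ of the kernels of those characters whose covers have genus at least $g$. Every character is a difference of two such characters, so $P_g(C)=P(C)$. In this case the admissible subgroups are those considered in \cite[Theorem 3.11]{Ku2}.
\end{rmk}

\begin{lm}\label{projective}
We have $\cd_p\pi\le1$. A subgroup of $\pi$ whose image in $G_k$ is a pro-$p$ group is projective.
\end{lm}

\begin{proof}
For every connected finite \'etale $U\to C$, the group $H^2(\pi_1(U),\FF_p)$ injects into $H^2(U,\FF_p)$. The latter vanishes by the Artin--Schreier sequence, as $U$ is affine. So $\cd_p\pi\le1$. For $\ell\ne p$, the Sylow $\ell$-subgroups of the given subgroup lie in $\Delta$, and $\cd\Delta\le1$ by \cite[Proposition 1]{Se2}.
\end{proof}

The following notation is fixed in the next two subsections. Let $\Pi$ be admissible with field of constants $\kappa$. Let $(\phi\colon\Pi\to G,\ \alpha\colon\Gamma\to G)$ be a minimal embedding problem with kernel $H$, and \emph{assume that it has a weak solution} $\psi_0$.

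Choose a connected Galois \'etale cover $Y\to C$ with $\pi_1(Y)\cap\Pi\subset\ker\psi_0$. Put
\[
\Theta=\Pi\,\pi_1(Y),\qquad G_0=\Theta/\pi_1(Y)\subset\Gal(Y/C).
\]
Then $\psi_0$ factors through a homomorphism $\beta\colon G_0\to\Gamma$. Through $\beta$, the group $G_0$ acts on $H$ by conjugation. Let $\psi\colon\Pi\to H\rtimes G_0$ be a homomorphism lifting $\Pi\to G_0$. Composing it with $(a,g)\mapsto a\beta(g)$ gives a weak solution, and distinct lifts give distinct weak solutions.

The curve $Y$ need not be geometrically connected. Let $Y^0$ be the component of $Y\otimes\bar k$ which contains the base point, and put $D=\pi_1(Y^0)=\Delta\cap\pi_1(Y)$. Note that $D^c\subset\pi_\kappa^c\subset\Pi$. The smooth completions of $Y$ and $Y^0$ are denoted by $\bar Y$ and $\bar Y^0$.

\subsection{Kernels which are not $p$-groups}

Suppose that a prime $\ell\ne p$ divides $|H|$. The set $A$ of elements of order $\ell$ in $H$ generates a nontrivial normal subgroup of $\Gamma$, so it generates $H$.

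Put $r=p+1$. Let $E$ be the affine curve $z^p-z=y^r$ over $\FF_p$ and $\bar E=E\cup\{\infty\}$ its smooth completion. We keep these names after extension of scalars. Let $\gamma$ be the automorphism $z\mapsto z+1$. The genus of $\bar E$ is $p(p-1)/2>0$. So over some finite field $\FF_q$ there is a geometrically connected \'etale $\ZZ/\ell\ZZ$-cover $V\to\bar E$ with a marked rational point above $\infty$.

Infinitely many closed points of $C$ split completely in the compositum $k(Y)\FF_q$. To see this, take a separating element $x$ of $k(C)$, and let $f\in k[x][T]$ be the minimal polynomial of an integral primitive element for the Galois closure of $k(Y)\FF_q$ over $k(x)$. By Euclid's argument, $f$ has a root modulo infinitely many primes of $k[x]$. Those which do not divide the discriminant of $f$ split completely in the Galois closure.

Choose distinct points $x_a\in C$ of this kind, one for each $a\in A$, and a point $u_a\in Y$ above each $x_a$. Then $u_a$ has trivial stabilizer in $G_0$, and we may fix an embedding $\FF_q\subset k(u_a)$.

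Fix a point of $X\setminus C$. By Riemann--Roch, for every large $n$ there is an $h\in\cO(C)$ which has a simple zero at each $x_a$, and whose only pole is at that point and has order $n$. We take $n$ prime to $p$ and larger than the upper ramification breaks of $Y\to C$. For a nonzero element $t$ of a field $K\supset k$, let
\[
Z_t\to Y\otimes K
\]
be the \'etale cover $z^p-z=(h/t)^r$. It carries commuting actions of $G_0$ and $\gamma$. If $K\supset\bar k$, let $Z_t^0$ be its part above $Y^0$.

\begin{lm}\label{genus}
Let $K\supset\bar k$ be algebraically closed and $t\in K^\times$. The part of $Z_t$ above a given component of $Y\otimes\bar k$ is connected, and the genus of its smooth completion does not depend on $K$ or $t$.
\end{lm}

\begin{proof}
The Artin--Schreier character of $(h/t)^r$ on $X\otimes K$ is ramified only at the poles of $h$, where its upper break is $rn$. This exceeds the breaks of $Y\to C$. So at a point of $\bar Y\otimes K$ above a pole, the restricted character is ramified, and its break is the image of $rn$ under the Herbrand function of $Y\to C$ from upper to lower numbering. This number does not depend on $K$ or $t$. The Riemann--Hurwitz formula now gives the assertion.
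\end{proof}

Let $Z$ be a scheme with an action of $G_0$. An \emph{equivariant torsor} on $Z$ is an $H$-torsor $W\to Z$, together with an extension of the action of $H$ to an action of $H\rtimes G_0$ which is compatible with the action of $G_0$ on $Z$. An equivariant torsor on $Z_t$ is \emph{good} if, over an algebraically closed extension field, its restriction to $Z_t^0$ is connected and is not isomorphic as an $H$-torsor to its pull-back by $\gamma$.

Regard $h$ and $y$ as maps $(h_0:h_1)\colon\bar Y\to\PP^1$ and $(y_0:y_1)\colon\bar E\to\PP^1$. Let
\[
\cZ\subset\bar Y\times_k\bar E\times_k\Aff^1_t
\]
be the hypersurface $h=ty$, that is, $h_0y_1=t\,h_1y_0$. It is projective and flat over $\Aff^1_t$, and $G_0\times\langle\gamma\rangle$ acts on it. Over $t\ne0$ it is finite and flat of degree $p$ over $\bar Y\times(\Aff^1_t\setminus\{0\})$, and the part of its fibre above $Y$ is $Z_t$. The reduced fibre at $t=0$ is a comb: it is the union of $\bar Y\times\infty$ and the \emph{teeth} $u\times\bar E$, where $u$ runs over the zeros of $h$ on $\bar Y$.

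\begin{pro}\label{family}
There are a connected \'etale $k$-curve $B\to\Aff^1_t$ with a rational point above $0$, and an equivariant torsor $W$ on $\cZ\times_{\Aff^1}B$, with the following property. The torsor $W_b$ on $Z_{t(b)}$ is good for every geometric generic point $b$ of $B\otimes\bar k$, and for all but finitely many $b\in B(\bar k)$.
\end{pro}

\begin{proof}
\emph{Construction.} The teeth $gu_a\times\bar E$, for $g\in G_0$ and $a\in A$, are pairwise disjoint. Let $\Phi$ be the union of the other components of the comb. On $\Phi$ take the equivariant torsor $(H\rtimes G_0)\times^{G_0}\Phi$. As an $H$-torsor it is $H\times\Phi$. On $G_0u_a\times\bar E$ take
\[
(H\rtimes G_0)\times^{\langle a\rangle}\bigl(V\otimes_{\FF_q}k(u_a)\bigr),
\]
where $a$ acts on $V$ as $1\in\ZZ/\ell\ZZ$. By means of the marked point of $V$, both restrict to $(H\rtimes G_0)\times u_a$ over $G_0u_a\times\infty$. Hence they glue to an equivariant torsor on the comb.

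Let $R$ be the henselization of $k[t]_{(t)}$. For a proper scheme over a henselian local ring, restriction to the reduced special fibre is an equivalence on finite \'etale covers \cite[Tags 0A48 and 0BQB]{St}. So our torsor extends to an equivariant torsor $W$ on $\cZ_R$. It descends to a connected \'etale neighbourhood $B$ of $0$ with a rational point above $0$. Such a curve $B$ is geometrically irreducible.

\emph{The generic fibre.} Suppose that the geometric generic fibre of $W$ is not good. Then over some finite extension $K$ of $\bar k((t))$, the restriction of $W$ to $Z_t^0$ is disconnected or is isomorphic to its pull-back by $\gamma$. Let $R'$ be the valuation ring of $K$, and let $\cZ'$ be the normalization of the part of $\cZ_{R'}$ above $\bar Y^0$. It is proper over $R'$ and contains $Z_t^0$ as a dense open subscheme. By Lemma \ref{genus} it is integral, so its special fibre $S$ is connected. By normality, the pull-back of $W$ to $\cZ'$ is disconnected or is isomorphic to its pull-back by $\gamma$. Hence the same holds for the pull-back $W_S$ to $S$. We show that this is impossible.

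Let $u$ be a point of $Y^0$ above one of the $x_a$. Then $h$ is \'etale at $u$, so $\cZ\otimes\bar k$ is smooth over $\Aff^1$ along $u\times E$. The normalization map is therefore an isomorphism there, and $S$ has an open subscheme $E_u\cong E$ mapping onto $u\times E$. Its inclusion extends to a $\gamma$-equivariant map $j_u\colon\bar E\to S$. Let $S_0$ be the complement in $S$ of all the $E_u$.

The closure of each $E_u$ meets the complement of $E_u$ in the single point $j_u(\infty)\in S_0$. So a partition of $S_0$ into two nonempty closed sets would extend to such a partition of $S$. Thus $S_0$ is connected. It is stable under $\gamma$ and maps into $\Phi$, so $W_S$ is $H\times S_0$ over $S_0$.

For each $a\in A$ there is a point $u\in Y^0$ above $u_a$, since $G_k$ permutes the components of $Y\otimes\bar k$ transitively. With its trivialization at $\infty$, the torsor $j_u^*W_S$ has monodromy $\sigma\mapsto a^{w_a(\sigma)}$ for a surjection
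\[
w_a\colon\pi_1(\bar E\otimes\bar k,\infty)\to\ZZ/\ell\ZZ .
\]
Hence the component of $W_S$ containing $1\times S_0$ also contains $a\times S_0$, and so is stable under $a$. As $A$ generates $H$, the torsor $W_S$ is connected.

An isomorphism $W_S\cong\gamma^*W_S$ is given over the connected set $S_0$ by a single element $v\in H$. Pulling it back by the maps $j_u$, we find
\[
a^{(\gamma^*w_a)(\sigma)}=v\,a^{w_a(\sigma)}\,v^{-1}\qquad\text{for all $a\in A$ and all $\sigma$.}
\]
So $v$ normalizes every $\langle a\rangle$. If $H$ is nonabelian, the elements with this property form a normal subgroup of $H$ which embeds in the abelian group $\prod_a\Aut\langle a\rangle$, and so $v=1$. In either case $v$ is central, and $\gamma^*w_a=w_a$. But $\gamma$ has order $p\ne\ell$ and $\bar E/\langle\gamma\rangle=\PP^1$, so
\[
H^1(\bar E\otimes\bar k,\ZZ/\ell\ZZ)^\gamma=H^1(\PP^1_{\bar k},\ZZ/\ell\ZZ)=0 .
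\]
This contradicts the surjectivity of $w_a$.

\emph{The closed fibres.} Consider two finite \'etale covers of the family of curves $Z^0_t$: the torsor $W$, and the scheme of isomorphisms from $W$ to $\gamma^*W$. Goodness means that the first is connected and the second has no component of degree one. After a finite extension of the function field of $B\otimes\bar k$, the components of their generic fibres are geometrically connected. Over a dense open subset of the base, these components spread out to finite \'etale covers with geometrically connected fibres \cite[9.7.7]{EGA}. So all but finitely many closed fibres are good.
\end{proof}

\begin{pro}\label{many}
\begin{enumerate}
\item Suppose that $k$ is large, or that $k$ is infinite and $\kappa=\bar k$. Then there are $m$ elements $t\in k^\times$ for which $Z_t\otimes\kappa$ carries a good equivariant torsor.
\item Suppose that $p\nmid|H|$. Then $Z_1\otimes\bar k$ carries a good equivariant torsor.
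\end{enumerate}
\end{pro}

\begin{proof}
(1) Over a large field $k$, a smooth curve with a rational point has $\card(k)$ rational points (Pop; see \cite[Proposition 3.3]{Ha}). Apply this to $B$, and use the torsors $W_b$ for $b\in B(k)$. If $k$ is infinite and $\kappa=\bar k$, use instead that all but finitely many $t\in k$ lift to $B(\bar k)$.

(2) Proposition \ref{family} gives, over a finite extension $K$ of $\bar k((t-1))$, an equivariant torsor on the projective curve $\cZ_K$ whose restriction to $Z_t$ is good. Let $R'$ be the valuation ring of $K$ and $\cZ'$ the normalization of $\cZ_{R'}$. After enlarging $K$, we may assume that the generic fibre of $\cZ'$ is smooth.

The scheme $\cZ'$ is finite over $\bar Y_{R'}$, and over $Y_{R'}$ it is the \'etale cover $z^p-z=(h/t)^r$. So its special fibre contains $Z_1\otimes\bar k$ as a dense open subscheme. By normality the special fibre has no embedded points, and hence it is reduced. By Lemma \ref{genus}, each component of $\cZ'$ has an integral special fibre whose geometric genus is the genus of the generic fibre. By flatness this is also its arithmetic genus. Therefore $\cZ'$ is smooth over $R'$.

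For a smooth proper family, the specialization map is an isomorphism on prime-to-$p$ fundamental groups \cite[X, Corollaire 3.9]{SGA1}. So after enlarging $K$ again, the $H$-torsor extends to $\cZ'$. The action of $H\rtimes G_0$ extends by normality. A decomposition of its restriction to $Z_1^0$, or an isomorphism of that restriction with its pull-back by $\gamma$, would extend to the smooth completion of $Z_1^0$. It would then lift to the corresponding component of $\cZ'$, and so to the generic fibre. Hence the restriction to $Z_1\otimes\bar k$ is good.
\end{proof}

\begin{thm}\label{notp}
Suppose that $H$ is not a $p$-group. If $k$ is large, or if $k$ is infinite and $\kappa=\bar k$, then the embedding problem has $m$ proper solutions. If $k$ is finite and $\kappa=\bar k$, it has at least one.
\end{thm}

\begin{proof}
For $t\in k^\times$, let $\chi_t\colon\pi\to\ZZ/p\ZZ$ be the Artin--Schreier character of $(h/t)^r\in\cO(C)$. Put
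\[
\Theta_t=\Theta\cap\pi_\kappa\cap\ker\chi_t,\qquad D_t=D\cap\ker\chi_t .
\]
Since $\Pi\subset P(C)$, we have $\Pi\subset\Theta_t$. By Lemma \ref{genus}, the character of any nonzero constant multiple of $h^r$ is nontrivial on $D$. So $D_t=\pi_1(Z_t^0)$ has index $p$ in $D$, and $D_s=D_t$ only if $(s/t)^r\in\FF_p$.

Let $W$ be a good equivariant torsor on $Z_t\otimes\kappa$. Then $W$ is an $(H\rtimes G_0)$-torsor over $(Z_t\otimes\kappa)/G_0$. The component of this curve containing the base point has fundamental group $\Theta_t$. We obtain a homomorphism $\psi_t\colon\Theta_t\to H\rtimes G_0$ which lifts $\Theta_t\to G_0$. Its restriction to $\Pi$ gives a weak solution.

Goodness says that $\psi_t|_{D_t}\colon D_t\to H$ satisfies the hypothesis of Lemma \ref{restriction}. Since $D^c\subset\Pi$, Lemmas \ref{restriction} and \ref{abelian} show that the weak solution is proper. By Lemma \ref{restriction}, $\psi_t|_\Pi$ also determines $D_t$, and hence determines $t$ up to finitely many choices. Proposition \ref{many} now gives the theorem, except when $k$ is finite and $p$ divides $|H|$.

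In that case $H$ is a direct power of a nonabelian simple group of order divisible by $p$, so it is perfect and quasi-$p$. Also $\Pi\subset\Theta\cap\Delta$, and $\Theta\cap\Delta$ is the fundamental group of a smooth affine curve over $\bar k$. The map $\alpha\beta$ extends $\phi$ to this group. By Theorem \ref{pop}, the extension lifts to a surjection $\psi\colon\Theta\cap\Delta\to\Gamma$. As $\Pi\supset\Delta^c$, we have $\psi(\Pi)\supset\Gamma^c\supset H$. So $\psi|_\Pi$ is a proper solution.
\end{proof}

\subsection{Kernels which are $p$-groups}

Here no hypothesis on $k$ or $\kappa$ is needed.

\begin{lm}\label{AS}
For every nonzero finite $\FF_p[G_0]$-module $L$, the image of $H^1(\Theta,L)$ in $H^1(D,L)$ has at least $m$ elements. The same holds for the image of $H^1(\pi,\FF_p)$ in $H^1(\Delta,\FF_p)$.
\end{lm}

\begin{proof}
By Galois descent, the $\cO(C)$-module $\mathcal L=(L\otimes_{\FF_p}\cO(Y))^{G_0}$ is nonzero. The Artin--Schreier sequence tensored with $L$ gives an additive map $\delta\colon\mathcal L\to H^1(\Theta,L)$. In a basis of $L$, the coordinates of $\delta(s)|_D$ are the Artin--Schreier characters of the coordinates of $s$.

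Choose $x\in\cO(C)$ with $dx\ne0$, and $s\in\mathcal L$ with a nonzero coordinate $g$. Replacing $s$ by $xs$ if necessary, we may assume $dg\ne0$. Let $v$ be the valuation at a pole of $x$ on $\bar Y^0$. Suppose that $f\in k[x]$ satisfies $v(f^pg)<0$, and that $f^pg=b^p-b$ with $b\in\bar k(Y^0)$. Then $v(b)=v(f)+v(g)/p$ and $f^p\,dg=-db$. Hence
\[
p\,v(f)+v(dg)\ge v(f)+v(g)/p-1 ,
\]
which bounds $\deg f$. So for large $j$ the additive map $f\mapsto\delta(f^ps)|_D$ is injective on $x^jk[x]$. This set has $m$ elements. The second assertion follows from the same argument with $Y=C$ and $L=\FF_p$.
\end{proof}

\begin{thm}\label{pgroup}
If $H$ is a $p$-group, the embedding problem has $m$ proper solutions.
\end{thm}

\begin{proof}
Here $H$ is a simple $\FF_p[G_0]$-module, and the weak solutions correspond to the $1$-cocycles $\Pi\to H$. By Lemma \ref{abelian}, it suffices to show that $H^1(\Pi,H)$ has at least $m$ elements.

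Suppose first that $G_0$ acts nontrivially, so that $H^\Pi=0$. The group $\Pi$ is normal in $\Theta\cap\pi_\kappa$. By inflation and restriction, $H^1(\Theta\cap\pi_\kappa,H)$ injects into $H^1(\Pi,H)$. It has at least $m$ elements by Lemma \ref{AS}, since $D\subset\Theta\cap\pi_\kappa\subset\Theta$.

Otherwise $H=\FF_p$ with trivial action. By Lemmas \ref{projective} and \ref{AS}, the maximal pro-$p$ quotient of $\pi_\kappa$ is free of rank $m$. So $\pi_\kappa$ maps onto $\FF_p[\ZZ/p\ZZ]^m\rtimes\ZZ/p\ZZ$. The image of $\Pi$ contains the commutator subgroup $I^m$, where $I$ is the augmentation ideal. This image is thus a pro-$p$ group with an open elementary abelian subgroup of rank $m$. So it has rank $m$, and it has $m$ homomorphisms to $\FF_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{free}]
The field $k(C)$ has cardinality $m$, so $\Pi$ has at most $m$ open subgroups. By Lemma \ref{projective}, every minimal embedding problem for $\Pi$ has a weak solution. By Theorems \ref{notp} and \ref{pgroup}, it has $m$ proper solutions if $k$ is infinite, and at least one if $k$ is finite. Now apply Theorem \ref{criterion}.
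\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1) and (2)]
The group $\pi^c\cap\Delta$ is admissible with field of constants $\bar k$. The group $\pi^c$ is admissible, and its field of constants $\kappa$ has $G_\kappa=G_k^c$. Both assertions follow from Theorem \ref{free}.
\end{proof}

\begin{rmk}
Theorems \ref{notp} and \ref{pgroup} do not require $G_\kappa$ to be a pro-$p$ group. So over every large field, a minimal embedding problem for $\pi_1^c(C)$ which has a weak solution has $m$ proper ones.
\end{rmk}

\section{The condition on the base field}\label{converse}

\begin{proof}[Proof of Theorem \ref{main}(3)]
If $G_k^c$ is a pro-$p$ group, then $\pi^c$ is projective by Lemma \ref{projective}. Conversely, suppose that $\pi^c$ is projective, and let $\ell\ne p$ be a prime. We verify the hypotheses of Lemma \ref{eigen} for $\cG=G_k$.

Let $x_\infty$ be a rational point at infinity and $\xi$ a uniformizer there. Adjoin to $k((\xi))$ a compatible system of roots of $\xi$ of all orders prime to $p$. The absolute Galois group of the resulting field is an extension of $G_k$ by a pro-$p$ group. It splits, since $\cd_pG_k\le1$. This gives a section of $\pi\to G_k$, and we write $\pi=\Delta\rtimes G_k$. Then $G_k^c\subset\pi^c$, so $\cd_\ell G_k^c\le1$.

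Let $T$ be the group of $G_k$-coinvariants of $\Delta/\Delta^c$. Then $\pi^c=\ker(\Delta\to T)\rtimes G_k^c$. The $\ell$-part of $T$ is finitely generated, so its quotient by torsion is $\ZZ_\ell^d$ for some $d\ge0$. The resulting surjection $\Delta\to\ZZ_\ell^d$ extends to a homomorphism $\theta\colon\pi\to\ZZ_\ell^d$ which is trivial on $G_k$. Put
\[
\Delta_0=\Delta\cap\ker\theta,\qquad N=\Delta_0\rtimes G_k^c .
\]
Then $\cd_\ell N\le2$, and $N/\pi^c$ is an abelian group with finite $\ell$-part. A finite cohomological $\ell$-dimension does not change on passing to an open subgroup or to a subgroup of index prime to $\ell$ \cite[I, \S3.3, Proposition 14]{Se1}. Hence $\cd_\ell N=\cd_\ell\pi^c\le1$.

Let $F$ be a finite field of characteristic $\ell$ containing the $p^2$-th roots of unity, and put $\Lambda=F[[\ZZ_\ell^d]]\cong F[[t_1,\dots,t_d]]$. Let $\chi\colon\pi\to F^\times$ be a character which is nontrivial on $\Delta$. For a finitely generated $\Lambda$-module $L$, write $L(\chi)$ for $L$ with $\pi$ acting through $\chi\theta\colon\pi\to\Lambda^\times$. Put
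\[
M_\chi=H_1(\Delta,\Lambda(\chi)).
\]
This is a compact $\Lambda$-module with a continuous linear action of $G_k$.

If $\sigma\in\Delta$ and $\chi(\sigma)\ne1$, then $\chi\theta(\sigma)-1$ is a unit of $\Lambda$. So $H_0(\Delta,L(\chi))=0$. The homology in degrees at least $2$ vanishes because $\cd\Delta\le1$. Hence the functor $L\mapsto H_1(\Delta,L(\chi))$ is exact. It is therefore the functor $M_\chi\otimes_\Lambda-$, and $M_\chi$ is flat. By Nakayama's lemma for compact modules, $M_\chi$ is free of rank $\dim_FH_1(\Delta,F(\chi))$. By duality and the Grothendieck--Ogg--Shafarevich formula \cite{Ra}, this rank is
\[
e+\operatorname{Sw}(\chi),\qquad e=2g_X-2+\card\bigl((X\setminus C)(\bar k)\bigr),
\]
where $g_X$ is the genus of $X$ and $\operatorname{Sw}(\chi)$ is the sum of the Swan conductors of $\chi$ on $X\otimes\bar k$.

For every large $n$ prime to $p$, there is an $f\in\cO(C)$ whose only pole is at $x_\infty$ and has order $n$. Its Artin--Schreier character has Swan conductor $n$. The character of order $p^2$ attached to the Witt vector $(f,0)$ has Swan conductor $pn$. So we obtain modules $M_\chi$ of the positive ranks $e+n$, $e+n+p$ and $e+pn$. A common divisor of these divides $p$ and $(p-1)n$, so it is $1$.

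Finally let $Q$ be a subgroup of $G_k^c$. The Hochschild--Serre spectral sequence and Shapiro's lemma give
\[
H_1(Q,M_\chi)\cong H_2(\Delta\rtimes Q,\Lambda(\chi))\cong H_2(\Delta_0\rtimes Q,F(\chi)).
\]
The last group vanishes, since $\Delta_0\rtimes Q\subset N$. By Lemma \ref{eigen}, $\ell$ does not divide the order of $G_k^c$.
\end{proof}

\begin{rmk}\label{nopoint}
We do not know whether the rational point is needed in Theorem \ref{main}(3). For any $C$, let $k'$ be the residue field of a point at infinity. Then $\pi_1^c(C\otimes k')\subset\pi_1^c(C)$. So if $\pi_1^c(C)$ is projective, $G_{k'}^c$ is a pro-$p$ group. This fails for every finite extension $k'$ of $\FF_q((s))$, since the image of $G_{k'}^c$ in the tame quotient is open in the tame inertia group. Hence $\pi_1^c(C)$ is never projective over a local field of characteristic $p$.
\end{rmk}

\end{document}
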